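\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\Bas}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\h}{\hat}
\newcommand{\inter}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{thm}{Main Theorem}

\title{On the topological type of the regular leaf space\\ of an arbitrary quadratic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
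We classify the Lyubich--Minsky regular leaf spaces of quadratic polynomials up to
homeomorphism. For every parameter, the topology of this space determines the
combinatorics. Of a non-repelling cycle it remembers only a hyperbolic component and
whether there is a Siegel disk: parabolic and Cremer parameters give the same spaces
as hyperbolic ones, and all Siegel parameters on the boundary of one component give a
single space. The classification is complete except for pairs of distinct,
combinatorially equivalent, infinitely renormalizable parameters. If the Mandelbrot
set is locally connected, there are no such pairs.
\end{abstract}

\tableofcontents

\section{Introduction}

The backward orbits of a rational map $f$ form a compact space $\NN_f$ on which $f$
becomes invertible. Lyubich and Minsky \cite{LM} singled out in it the \emph{regular
leaf space} $\RR_f$, a union of Riemann surfaces from which they built their
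laminations. We ask how much of a quadratic polynomial $f_c(z)=z^2+c$ can be read from
the topological space $\RR_c=\RR_{f_c}$, once the dynamics and the conformal structure
are forgotten.

Cabrera \cite{Cab} proved that two superattracting parameters are equal if there is an
orientation preserving homeomorphism between their regular leaf spaces. He also treated
non-real parameters with a non-recurrent critical point and no parabolic cycle, and
left the real ones open. Cabrera and Kawahira \cite{CK1} showed that the topology
determines the combinatorics for infinitely renormalizable maps with a priori bounds.
In these cases the points of $\NN_c\setminus\RR_c$ are known, and can be recovered as
ends of $\RR_c$. For a general parameter no such description is available.

Our result concerns all parameters. Let $M$ be the Mandelbrot set. If $f_c$ has a
non-repelling cycle of period $p$ in $\C$, then $c$ lies in the closure of exactly one
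hyperbolic component of period $p$, which we denote by $H(c)$. Thus the root of a
primitive component is assigned to that component, and the root of a satellite is
assigned to its parent.

\begin{definition}
Two parameters $c,c'\in\C$ have the \emph{same type} if one of the following holds.
\begin{itemize}
\item[(a)] Both lie outside $M$.
\item[(b)] Each has an attracting, parabolic or Cremer cycle, and $H(c)=H(c')$.
\item[(c)] Each has a Siegel cycle, and $H(c)=H(c')$.
\item[(d)] Both lie in $M$, all their cycles are repelling, and they are
combinatorially equivalent, that is, they belong to the same wakes.
\end{itemize}
\end{definition}

\begin{thm}
Let $c,c'\in\C$.
\begin{enumerate}
\item If there is an orientation preserving homeomorphism $\RR_c\to\RR_{c'}$, then $c$
and $c'$ have the same type. If there is any homeomorphism, then $c'$ has the type of
$c$ or of $\bar c$.
\item If $c$ and $c'$ have the same type and $f_c$ is not infinitely renormalizable,
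then there is an orientation preserving homeomorphism $\RR_c\to\RR_{c'}$.
\end{enumerate}
\end{thm}

By Yoccoz's theorem, case (d) means $c=c'$ unless the maps are infinitely
renormalizable. On the other hand, cases (b) and (c) show that rigidity fails at every
neutral parameter. For instance, $\RR_{1/4}$, $\RR_{-3/4}$ and the regular leaf space
of every quadratic polynomial with a Cremer fixed point are homeomorphic to $\RR_0$,
the product of the dyadic solenoid with a line.

One case is not decided here: the converse for two distinct, combinatorially
equivalent, infinitely renormalizable parameters. The conjecture that $M$ is locally
connected (MLC) implies that such pairs do not exist. Proving $c=c'$ in this case from
the homeomorphism would establish density of hyperbolicity, because the maps in a
non-hyperbolic component of $\inter M$ are topologically conjugate. For real parameters
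no case is left (Corollary~\ref{real}).

\medskip
The paper is organized as follows.

Section 2 collects the facts about quadratic polynomials that we use. It includes the
a priori bounds of Dudko and Lyubich \cite{DL} for neutral polynomials, from which we
derive an estimate on the preimage of a Siegel disk. These bounds, and the description
of the Mother Hedgehog in \cite{DL,DLL}, are quoted from preprints. They are needed
only for part 2 at Siegel and Cremer parameters.

In Section 3 we define an equivalence relation on the dyadic solenoid, which records
the lifted external rays that lie on a common leaf.

In Section 4 we prove that this relation is a topological invariant. The idea of
reducing a homeomorphism to an affine map of the solenoid at infinity is Cabrera's
\cite{Cab}; see also \cite[Theorem 11]{CK1}. Two steps are new. We locate that solenoid
by a connectedness argument, without looking at ends. We then remove the translation
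part of the affine map using only the invariance of the relation under doubling, so
that periodic leaves need not be recognized. The section ends with a description of the
irregular points of a neutral polynomial. For the hedgehogs of P\'erez-Marco, which
avoid the critical point, irregularity was proved by Cabrera and Kawahira \cite{CK2}.

In Section 5 we construct the homeomorphisms by a pullback argument in the manner of
Thurston and Sullivan, and prove the Main Theorem. Inside a hyperbolic component they
were known \cite{LM,Cab,Kaw}. They are not conjugacies in general. Indeed Kawahira
\cite{Kaw}, who described the parabolic laminations as degenerations of hyperbolic ones,
showed that the Kleinian laminations of $z^2$ and $z^2+1/4$, which are quotients by the
dynamics, are not homeomorphic.

\section{Basic theory}

We write $J_c$ and $K_c$ for the Julia set and the filled Julia set, and $\T=\R/\Z$.
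For $c\in M$, every periodic external ray lands at a repelling or parabolic point, and
periodic rays with a common landing point have the same period \cite[\S18]{Mdyn}. The
maps $f_c$ with $c\notin M$ are all conjugate by orientation preserving homeomorphisms
of the sphere, since the wringing deformation of \cite{BH} is transitive on
$\C\setminus M$.

\subsection{Combinatorics in the parameter plane}

Let $H$ be a hyperbolic component other than the main cardioid. Two parameter rays, of
periodic angles $\theta_H^-$ and $\theta_H^+$, land at its root. They bound an open set
$W_H\supset H$, the \emph{wake} of $H$. Distinct components have distinct roots. For
$c\in M$ put $\WW(c)=\{H: c\in W_H\}$.

\begin{proposition}[Douady, Hubbard, Yoccoz]\label{wakes}
Let $c\in M$.
\begin{enumerate}
\item The dynamical rays of angles $\theta_H^\pm$ land at a common repelling point if
and only if $c\in W_H$. They land at a common parabolic point if and only if $c$ is the
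root of $H$.
\item If $s$ is the center of a hyperbolic component $H$ and $\WW(c)=\WW(s)$, then
$c\in\overline H$.
\item If $c$ and $c'$ are as in case (d) and $f_c$ is not infinitely renormalizable,
then $c=c'$. Under MLC the last hypothesis can be dropped.
\end{enumerate}
\end{proposition}

See \cite{Mext} for the first item, and \cite{Hub,Sch} for the others. The second is
the statement that every point of $M$ in the wake of $H$ lies in $\overline H$ or in
the wake of a satellite of $H$.

\subsection{Topological polynomials}

Let $F$ and $G$ be orientation preserving branched covers of $\C$ of degree two whose
critical points are periodic, with cycles $x$ and $y$. They are \emph{Thurston
equivalent} if there are orientation preserving homeomorphisms
$\psi,\tilde\psi:(\C,x)\to(\C,y)$, isotopic relative to $x$, with
$G\circ\tilde\psi=\psi\circ F$. Let $\CC$ be their isotopy class. Since isotopies lift,
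every $\psi\in\CC$ then has such a lift $\tilde\psi\in\CC$.

\begin{theorem}[Thurston, Berstein, Levy; see \cite{BFH}]\label{levy}
Every such $F$ is Thurston equivalent to a superattracting quadratic polynomial.
\end{theorem}

\subsection{Neutral quadratic polynomials}

Suppose that $f=f_c$ has a fixed point of multiplier $e^{2\pi i\theta}$, with $\theta$
irrational. Let $1=q_0<q_1<\cdots$ be the denominators of the best approximations of
$\theta$, and put $\ell_m=\operatorname{dist}(q_m\theta,\Z)$. Then
$\ell_{m+2}<\ell_m/2$, and $\operatorname{dist}(k\theta,\Z)\ge\ell_{m-1}$ for
$0<k<q_m$.

When $\theta$ is of bounded type, the closed Siegel disk $Z$ is a Jordan disk with
$0\in\partial Z$, and $f|_{\partial Z}$ is conjugate to the rotation by $\theta$. An arc
$I\subset\partial Z$ of length $\ell_m$ in the rotation coordinate is an \emph{interval
of level $m$}. We write $3I$ for its union with the two adjacent intervals of level $m$.

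\begin{theorem}[Dudko and Lyubich]\label{DL}
There is an absolute constant $K$ with the following properties.
\begin{enumerate}
\item If $\theta$ is of bounded type and $I$ is an interval of some level, the curves
outside $Z$ joining $I$ to $\partial Z\setminus 3I$ form a family of extremal width at
most $K$.
\item If $\theta$ is of bounded type, $Z$ is contained in a closed $K$-quasidisk on
which $f$ is injective.
\item For every irrational $\theta$ there is a full continuum $X$, the \emph{Mother
Hedgehog}, which contains the neutral fixed point and the critical point and is mapped
homeomorphically onto itself. Its boundary is the closure of the critical orbit.
\end{enumerate}
\end{theorem}

These are Theorems 1.1, 1.3 and 1.2 of \cite{DL}. For the last sentence see
\cite[\S4]{DLL} and \cite[\S1.2]{Lim}.

Let $\theta$ be of bounded type, and put $Z'=(-Z)\setminus\{0\}$, so that
$f^{-1}(Z)=Z\sqcup Z'$. Let $e:\HH\to\C\setminus Z$ be the conformal universal covering
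with deck group $\Z$, extended continuously to $\R$. We carry levels and critical
points over to $\R$ by means of $e$. The length $|I|$ of an interval with $|I|\le1$ is
the harmonic measure of $e(I)$ seen from infinity. The next lemma says that $Z'$ cannot
run close to $\partial Z$ along a whole arc.

\begin{lemma}\label{porous}
There is $\eta>0$, depending only on $q_4$, such that every interval $E\subset\R$ with
$|E|\le1$ contains the center of a disk of radius $\eta|E|$ disjoint from $e^{-1}(Z')$.
\end{lemma}

\begin{proof}
\emph{Adjacent intervals.} For an arc $A\subset\partial Z$ we have $|f(A)|\le2|A|$.
Indeed, $|f(A)|$ is the harmonic measure of $A\cup(-A)$ in the complement of
$Z\cup Z'$, and we may apply symmetry and monotonicity. So an arc that is disjoint from
its preimage in $\partial Z$ has measure at most $2/3$. This applies to $3I$ when $I$
has level $m\ge4$, because $3\ell_m<\ell_0$. If $I_\pm$ are the neighbors of $I$,
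Theorem~\ref{DL}(1) then bounds the cross-ratio $|I|\,|3I|/(|I_-|\,|I_+|)$. Hence there
is an absolute constant $C$ such that
\begin{equation}\label{adjacent}
|I|\le C|I'|\quad\text{for adjacent intervals $I,I'$ of the same level } m\ge4.
\end{equation}

\emph{A criterion.} Let $k\ge1$, and let $g:\R\to\R$ be a lift of $f^k|_{\partial Z}$.
Let $J_-,J,J_+$ be consecutive intervals such that the interior $T$ of their union
contains no critical point of $f^k$, and suppose that $|g(J)|\le a|g(J_\pm)|$. We claim
that the disk of radius $\kappa(a)|J|$ about any point of $J$ misses $e^{-1}(Z')$, for
some $\kappa(a)>0$.

The map $f^k$ lifts to a conformal isomorphism from $e^{-1}(\C\setminus f^{-k}(Z))$
onto $\HH$, and we may choose the lift that agrees with $g$ on $T$. Its inverse extends
by reflection to a univalent map $G$ on $(\C\setminus\R)\cup g(T)$. By Koebe's
distortion theorem, $|G'|$ is comparable to $|J|/|g(J)|$ on $g(J)$. The one-quarter
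theorem gives the claim, since $G(\HH)$ misses $e^{-1}(Z')$.

\emph{Conclusion.} Shortening $E$ by at most half, assume that its interior contains no
critical point of $f$. Let $m\ge4$ be least such that $E$ contains an interval of level
$m$. The interior of $E$ contains at most $q_4$ critical points of $f^{q_m}$; if $m>4$
it contains at most one, since they are $\ell_{m-1}$ apart in the rotation coordinate.
So $E$ contains consecutive intervals $J_1,\dots,J_5$ of length $s=|E|/(5q_4+5)$ with
no such point in the interior of their union.

Suppose that all intervals of level $m$ in $E$ have length at most $s/4$. This holds
in particular for the two at the ends of $E$, so every interval of level $m$ with an
endpoint in $J_2\cup J_3\cup J_4$ lies in $E$. Hence a suitable lift of $f^{q_m}$ moves
the points of $J_2\cup J_3\cup J_4$ by at most $s/4$. The criterion applies to these
three intervals, with $k=q_m$ and $a=3$.

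Otherwise some $I\subset E$ of level $m$ has $|I|>s/4$. Since $5\ell_m<1$, on one side
of $I$ the next two intervals $I',I''$ of level $m$ are such that the interior of
$I\cup I'\cup I''$ contains no critical point of $f$. Their images under $f$ are again
consecutive intervals of level $m$. By \eqref{adjacent} the criterion applies with
$k=1$ and $a=C$, and $|I'|>s/(4C)$. Take the common endpoint of $I$ and $I'$.
\end{proof}

\section{Inverse limits and laminations}

\subsection{The regular leaf space}

We recall some facts from \cite[\S3]{LM}. The \emph{natural extension} $\NN_c$ is the
space of sequences $\h z=(z_0,z_{-1},\dots)$ in $\overline\C$ with
$f_c(z_{-n-1})=z_{-n}$, with the product topology. Put $\pi_n(\h z)=z_{-n}$. The sets
$\pi_n^{-1}(U)$, with $U$ open, form a basis. The map $f_c$ lifts to a homeomorphism
$\h f_c$ of $\NN_c$. For a forward invariant set $A$, we write $\h A$ for the set of
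backward orbits contained in $A$.

A point $\h z$ is \emph{regular} if the pullback along $\h z$ of some neighborhood of
$z_0$ is eventually univalent. The regular points form $\RR_c$, and its path components
are the \emph{leaves}. Each leaf is a Riemann surface on which the maps $\pi_n$ are
holomorphic and non-constant, and near any given point $\pi_n$ is a chart for large $n$.
A continuous map from an arc or a disk to $\RR_c$ is continuous for the leaf topology.
So a homeomorphism between regular leaf spaces restricts to homeomorphisms between
leaves. It is \emph{orientation preserving} if all these restrictions are.

Let $P_c$ be the closure of $\{f_c^k(0):k\ge1\}\cup\{\infty\}$. It is nowhere dense,
and every point outside $\h P_c$ is regular. Hence $\RR_c$ is dense in $\NN_c$. The
lifts of repelling cycles are regular. The point $\h\infty$ and the lifts of attracting
and parabolic cycles are irregular. If $\Delta$ is a cycle of Siegel disks, each
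component of $\h\Delta$ is a leaf and is closed in $\RR_c$.

\subsection{Dyadic solenoid}

Let $\Sigma$ be the compact connected group of sequences $x=(x_0,x_{-1},\dots)$ in $\T$
with $2x_{-n-1}=x_{-n}$. Doubling is an automorphism, so $rx$ is defined for
$r\in\Z[1/2]$. Put $\rho(t)=(t,t/2,t/4,\dots)$ for $t\in\R$. The path components of
$\Sigma$ are the cosets of $\rho(\R)$. We call them \emph{lines}; each is dense. For an
angle $\theta$ that is periodic under doubling, $\h\theta$ denotes the periodic point of
$\Sigma$ with first coordinate $\theta$.

The next lemma is a special case of a theorem of Scheffer \cite{Scheffer}; compare
\cite{Kwap}.

\begin{lemma}\label{affine}
Every continuous map $B:\Sigma\to\Sigma$ has the form
$B(x)=rx+\tau+\rho(\varphi(x))$, with $r\in\Z[1/2]$, $\tau\in\Sigma$ and
$\varphi:\Sigma\to\R$ continuous.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, $B(x)_0$ is uniformly close to $b(x_{-n})$ for some
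$n$ and some continuous $b:\T\to\T$. If $b$ has degree $m$, then
$B(x)_0=mx_{-n}+\varphi(x)$ modulo $1$, with $\varphi$ real and continuous. Put
$r=m2^{-n}$. The map $B(x)-rx-\rho(\varphi(x))$ takes values in the totally disconnected
set $\{x_0=0\}$, so it is constant.
\end{proof}

\subsection{The leaf relation}

Let $c\in M$. The open set $\Bas_c=\pi_0^{-1}(\C\setminus K_c)\subset\RR_c$ is
identified with $\Sigma\times(0,\infty)$: the point $(x,t)$ is the backward orbit whose
$n$th term has external angle $x_{-n}$ and potential $2^{-n}t$. In these coordinates
$\h f_c(x,t)=(2x,2t)$.

\begin{definition}
For $x,y\in\Sigma$, write $x\approx_c y$ if $(x,1)$ and $(y,1)$ lie on the same leaf of
$\RR_c$. The \emph{leaf relation} of $c$ is the set
$\Lambda_c=\{(x,y):x\approx_c y\}\subset\Sigma\times\Sigma$.
\end{definition}

Each class is a union of lines. Since $\h f_c$ permutes the leaves,
$2\Lambda_c=\Lambda_c$. Complex conjugation gives $\Lambda_{\bar c}=-\Lambda_c$.

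\begin{lemma}\label{periodic}
Let $\theta,\theta'$ be periodic angles. If $\h\theta\approx_c\h\theta'$, then the rays
of angles $\theta$ and $\theta'$ land at the same point. The converse holds if that
point is repelling. In particular, $0\not\approx_c\h\theta$ for $\theta\ne0$.
\end{lemma}

\begin{proof}
Let $N$ be a common period. Suppose that $(\h\theta,1)$ and $(\h\theta',1)$ lie on a
leaf $L$. The holomorphic functions $\pi_{kN}|_L$, $k\ge0$, are locally uniformly
bounded. Any limit function maps the open set $L\cap\Bas_c$ into the nowhere dense set
$J_c$, so it is constant. Its values at our two points are the two landing points.

Conversely, let both rays land at a repelling point $a$. Take a disk around $a$ that is
mapped into itself by the branch of $f_c^{-N}$ fixing $a$. This branch preserves the
tails of both rays. So for small $t$, the points $(\h\theta,t)$ and $(\h\theta',t)$ lie
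on the leaf through the periodic lift of $a$.

The last claim holds because $0$ is the only angle of period one.
\end{proof}

Let $\WW^*(c)$ be the set of components $H$ with
$\h\theta_H^-\approx_c\h\theta_H^+$. It depends only on $\Lambda_c$. By
Lemma~\ref{periodic} and Proposition~\ref{wakes}(1),
\begin{equation}\label{wstar}
\WW^*(c)=\WW(c),\quad\text{or $c$ is the root of some $H$ and }
\WW^*(c)=\WW(c)\cup\{H\}.
\end{equation}

\begin{lemma}\label{closedleaf}
Suppose that $f_c$ has a non-repelling cycle. Then $\RR_c$ has a closed leaf if and
only if this is a Siegel cycle.
\end{lemma}

\begin{proof}
We have seen that Siegel disks give closed leaves. In the other cases every leaf meets
$\Bas_c$. Indeed, $\pi_0$ is open on leaves, which settles the Cremer case, where $K_c$
has empty interior. In the attracting and parabolic cases $P_c$ is countable. So the
leaf has a point over $\C\setminus P_c$, and we can lift a path in $\C\setminus P_c$
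that leads to the basin of infinity.

As lines are dense in $\Sigma$, a closed leaf meeting $\Bas_c$ would contain $\Bas_c$.
This contradicts the last claim of Lemma~\ref{periodic}.
\end{proof}

\section{Topology of inverse limits}

\subsection{Solenoidal annuli}

A \emph{solenoidal annulus} is an open subset of $\RR_c$ homeomorphic to
$\Sigma\times\R$. In this subsection $c\in\C$ is arbitrary and $f=f_c$.

\begin{lemma}\label{product}
A solenoidal annulus $V$ is open in $\NN_c$ and disjoint from $\h P_c$.
\end{lemma}

\begin{proof}
The set $V$ is locally compact and is open in the dense subset $\RR_c$, so it is open
in $\NN_c$.

Let $\h z\in V$. Choose an embedding $\Phi:\overline\D\times T\to V$, with $T$ a Cantor
set, such that $\Phi(\D\times T)$ is open and $\Phi(0,t_0)=\h z$. By invariance of
domain, each $\Phi(\D\times\{t\})$ is open in a leaf. After shrinking the disk, we can
choose $N$ so that $\pi_N\circ\Phi(\cdot,t_0)$ is injective on $\overline\D$.

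For $t$ near $t_0$ and $w$ near $z_{-N}$, the curve $\pi_N\circ\Phi(\partial\D,t)$ has
winding number $\pm1$ about $w$. By the argument principle, $\pi_N$ takes the value $w$
exactly once on $\Phi(\D\times\{t\})$, counting multiplicity. So $\pi_N$ has no leafwise
critical point in some neighborhood of $\h z$.

Suppose that $\h z\in\h P_c$. For each $n\ge N$, we can approximate $z_{-n}$ by points
$f^k(0)$ with $k\ge1$, and take $\h w$ with $w_{-n-k}=0$. Such points accumulate at
$\h z$. They are leafwise critical points of $\pi_N=f^{n+k-N}\circ\pi_{n+k}$, which is a
contradiction.
\end{proof}

\begin{lemma}\label{curve}
If $\RR_c$ contains a solenoidal annulus $V$, then $c\in M$. Moreover, there are
$n\ge0$ and a Jordan curve $\Gamma\subset\C\setminus P_c$ surrounding
$P_c\setminus\{\infty\}$ such that $\pi_n^{-1}(\Gamma)\subset V$.
\end{lemma}

\begin{proof}
Let $C\subset V$ correspond to $\Sigma\times[0,1]$. It is a continuum with non-empty
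interior in $\NN_c$. The compact sets $\pi_n^{-1}(P_c)$ decrease to $\h P_c$, and the
compact sets $\pi_n^{-1}(\pi_n(C))$ decrease to $C$. So for large $n$, the continuum
$\pi_n(C)$ lies in the open set
\[
O=\{z\notin P_c:\pi_n^{-1}(z)\subset V\},
\]
and $C$ contains a whole fiber $\pi_n^{-1}(w)$. Let $\Gamma\subset O$ be the outer
boundary of a small, connected, smoothly bounded neighborhood of $\pi_n(C)$. Let $D$ be
the closed disk bounded by $\Gamma$.

Fix $k\ge1$. Each component of $f^{-k}(D)$ maps onto $D$, so it meets $f^{-k}(w)$. The
connected set $\pi_{n+k}(C)$ lies in $f^{-k}(D)$ and contains $f^{-k}(w)$. Hence
$f^{-k}(D)$ is connected. The components of $f^{-(k-1)}(D)$ are Jordan disks, so one of
them must contain the critical value. That is, $f^k(0)\in D$.
\end{proof}

\subsection{Invariance of the leaf relation}

\begin{theorem}\label{invariance}
Let $c\in M$ and $c'\in\C$. Let $h$ be a homeomorphism from $\RR_c$ onto an open subset
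of $\RR_{c'}$ which is a union of leaves. Then $c'\in M$, and $\Lambda_{c'}$ equals
$\Lambda_c$ or $\Lambda_{\bar c}$. If $h$ preserves orientation, then
$\Lambda_{c'}=\Lambda_c$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{curve} to $V=h(\Bas_c)$. We get $c'\in M$, an integer $n$, and a curve
$\Gamma$ bounding an open disk $D$. Choose a homeomorphism
$\psi:\T\times[0,\infty)\to\C\setminus D$ such that, for large $t$, the point
$\psi(\theta,t)$ has external angle $\theta$ and potential $t$. All iterates of $f_{c'}$
are unbranched over $\C\setminus D$. So $\psi$ lifts to a homeomorphism
\[
j:\Sigma\times[0,\infty)\to\pi_n^{-1}(\C\setminus D),\qquad
\pi_n j(x,t)=\psi(x_{-n},t),
\]
with $j(x,t)=(x,2^nt)\in\Bas_{c'}$ for large $t$.

Let $B(x)$ be the $\Sigma$-coordinate of $h^{-1}j(x,0)\in\Bas_c$. By
Lemma~\ref{affine}, $B(x)=A(x)+\rho(\varphi(x))$ with $A(x)=rx+\tau$. Since $h$ maps
leaves onto leaves,
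\begin{equation}\label{transport}
x\approx_{c'}y\iff A(x)\approx_c A(y).
\end{equation}

\emph{The linear part.} If $r=0$, or if the numerator of $r$ has an odd factor $m>1$,
then $r\h\theta=0$ for $\theta=1/3$ or $\theta=1/m$ respectively. Then
\eqref{transport} gives $0\approx_{c'}\h\theta$, contrary to Lemma~\ref{periodic}. So
$r=\epsilon2^k$ with $\epsilon=\pm1$ and $k\in\Z$, and $A$ is bijective.

\emph{The translation part.} Put $\Lambda'=\epsilon\Lambda_{c'}$. Both $\Lambda'$ and
$\Lambda_c$ are invariant under doubling, so \eqref{transport} reads
$\Lambda_c=\Lambda'+(\tau,\tau)$. Doubling this identity gives
$\Lambda_c=\Lambda'+(2\tau,2\tau)$. Therefore
$\Lambda'+(\tau,\tau)=\Lambda'+(2\tau,2\tau)$, and so
\[
\Lambda'=\Lambda'+(\tau,\tau)=\Lambda_c .
\]

\emph{The sign.} If every class of $\approx_{c'}$ is a single line, then
$\Lambda_{c'}=-\Lambda_{c'}$ and we are done. Otherwise take $x\approx_{c'}y$ on
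distinct lines, and let $L'$ be the leaf containing $j(x,0)$ and $j(y,0)$. The curve
$\lambda(s)=j(x+\rho(s),0)$ is properly embedded in $L'$, so $L'\setminus\lambda$ has at
most two components. One of them is $\Pi'=j\big((x+\rho(\R))\times(0,\infty)\big)$, and
it does not contain $j(y,0)$.

The curve $\mu=h^{-1}\circ\lambda$ lies in the plane
$(A(x)+\rho(\R))\times(0,\infty)$. It has the form
$\mu(s)=(A(x)+\rho(rs+O(1)),t(s))$, where $t(s)$ stays in a compact subset of
$(0,\infty)$. Let $\Pi$ be the part of this plane above $\mu$. The potential is bounded
below on $\Pi$, so its closure in the leaf $L=h^{-1}(L')$ is $\Pi\cup\mu$. Thus $\Pi$ is
a component of $L\setminus\mu$. It does not contain $h^{-1}j(y,0)$, because $A(y)$ and
$A(x)$ lie on distinct lines.

It follows that $h(\Pi)=\Pi'$. Now $\Pi$ lies on the same side of $\mu$ as $\Pi'$ does
of $\lambda$ exactly when $r>0$. So $\epsilon=1$ if $h$ preserves orientation.
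\end{proof}

\subsection{Irregular points of neutral polynomials}

\begin{proposition}\label{irregular}
Let $f=f_c$ have an irrationally neutral fixed point, with Mother Hedgehog $X$. Then
every backward orbit contained in $\partial X$ is irregular.
\end{proposition}

\begin{proof}
Put $P=\partial X$. This is a continuum, and $P=X\cap J_c$. So $0\in P$, the map
$f:P\to P$ is a homeomorphism, $f^{-1}(P)=P\cup(-P)$, and $P\cap(-P)=\{0\}$.

Suppose that $\h z\in\h P$ is regular. After shifting $\h z$, there are a disk $U$
centered at $z_0$ and univalent branches $u_n$ of $f^{-n}$ on $U$ with
$u_n(z_0)=z_{-n}$. Note that $0\notin u_n(U)$ for $n\ge1$. We show that $-P$ then runs
close to $P$ along a continuum, and that this contradicts Lemma~\ref{porous}.

\emph{Step 1: a continuum approached by $P$ and by $-P$.} Put $F_n=u_n^{-1}(P)$ and
$G_n=u_{n+1}^{-1}(-P)$. These sets are closed in $U$, and $F_n=F_{n+1}\sqcup G_n$. The
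set $F=\bigcap F_n$ contains $z_0$. It contains no point $f^k(0)$ with $k\ge1$, since
the injectivity of $f^k$ on $P$ would give $u_k(f^k(0))=0$. The critical orbit is dense
in $P$, so there are points $y_j\to z_0$ with $y_j\in G_{n_j}$. No $G_n$ contains $z_0$,
so $n_j\to\infty$.

Fix a closed disk $B\subset U$ centered at $z_0$. The continuum $-P$ is not contained
in $u_{n_j+1}(B)$. Hence the component of $y_j$ in $G_{n_j}\cap B$ reaches $\partial B$.
Along a subsequence, these components converge to a non-degenerate continuum $\Gamma$.
We have $\Gamma\subset F$, since $G_{n_j}\subset F_{n_j}$.

Let $A_j$ be the affine map such that $A_j\circ u_{n_j+1}$ has value $0$ and derivative
$1$ at $z_0$. Along a subsequence, these compositions converge to a univalent map $u$.
Every point of the continuum $\Gamma^*=u(\Gamma)$ is then a limit of points of $A_j(P)$,
and also of points of $A_j(-P)$.

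\emph{Step 2: passing to bounded type.} Each point of the critical orbit depends
continuously on the parameter. So we can choose rotation numbers of bounded type, with
the same $q_4$ as that of $f$, whose closed Siegel disks $Z_j$ have the following
property: every point of $\Gamma^*$ is a limit of points of $A_j(Z_j)$, and also of
points of $A_j(Z_j')$.

Take the quasidisk of Theorem~\ref{DL}(2) for $Z_j$, and let $Q_j$ be its image under
$z\mapsto A_j(-z)$. Then $Q_j\supset A_j(Z_j')$. By injectivity, the interior of $Q_j$
lies in $\Omega_j=\overline\C\setminus A_j(Z_j)$. Hence $\partial Q_j$ accumulates at
every point of $\Gamma^*$.

Write $Q_j=\phi_j(\overline\D)$, with $\phi_j$ a $K$-quasiconformal map of the sphere.
We may normalize $\phi_j$ so that three fixed points of $\partial\D$ have images at
definite spherical distances from each other. Along a subsequence, $\phi_j$ converges
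uniformly to a homeomorphism $\phi$. Then $\Gamma^*$ lies on the boundary of the Jordan
disk $Q=\phi(\overline\D)$, and so contains an arc of $\partial Q$.

\emph{Step 3: uniformization.} Let $\Psi_j:\Omega_j\to\D$ be a Riemann map with
$\Psi_j(\phi_j(0))=0$. The domain $\Omega_j$ contains a spherical disk of definite
radius about $\phi_j(0)$, and its complement has definite diameter. By the length--area
estimate (see \cite[Chapter 2]{Pom}), $\Psi_j$ therefore maps connected sets of small
spherical diameter to sets of small diameter, uniformly in $j$.

So the maps $\Psi_j\circ\phi_j$ are equicontinuous on $\overline\D$. Along a
subsequence they converge to $\Psi\circ\phi$, where $\Psi$ is continuous on $Q$ and
holomorphic inside. Let $y\in\Gamma^*$, and take $w_j\in A_j(Z_j')$ tending to $y$. Then
$\Psi_j(w_j)\to\Psi(y)$. A short segment in $\Omega_j$ joins $w_j$ to
$\partial\Omega_j$, so $|\Psi(y)|=1$. Since $\Psi(\phi(0))=0$, the function $\Psi$ is
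not constant, and so it is not constant on an arc of $\partial Q$. Thus
$\Psi(\Gamma^*)$ contains an arc $E\subset\partial\D$, and
\begin{equation}\label{hug}
\sup_{\zeta\in E}\ \operatorname{dist}\big(\zeta,\Psi_j(A_j(Z_j'))\big)\to0 .
\end{equation}

We may assume that $\Psi_j(\infty)$ converges. Choose a disk centered at an interior
point of $E$ which, for large $j$, avoids $\Psi_j(\infty)$ and its reflection in the
circle. The passage from the coordinate $\Psi_j$ to the half-plane coordinate of
Lemma~\ref{porous} is the logarithm of a M\"obius map, up to a constant factor, and it
is univalent on this disk. So it has uniformly bounded distortion on a smaller disk.
Lemma~\ref{porous} now gives disks of a fixed radius, centered on $E$, that miss
$\Psi_j(A_j(Z_j'))$. This contradicts \eqref{hug}.
\end{proof}

\begin{proposition}\label{trap}
Let $f=f_c$ have a non-repelling cycle of period $p$. Let $\Delta$ be the union of its
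periodic Siegel disks, which may be empty. There is a set
$X=X_0\sqcup\dots\sqcup X_{p-1}$, each $X_i$ a point or a full continuum, such that
$0\in X_0$, $f(X_i)\subset X_{i+1}$ for $i\in\Z/p\Z$, and
\[
\RR_c=\UU_c\sqcup\h\Delta,\qquad\text{where }\
\UU_c=\NN_c\setminus(\h X\cup\{\h\infty\}).
\]
If $\Delta\neq\emptyset$, then $f$ is injective on $X$ and each $X_i$ contains one
component $\Delta_i$ of $\Delta$.
\end{proposition}

\begin{proof}
For any such $X$ we have $P_c\subset X\cup\{\infty\}$, so $\UU_c\subset\RR_c$. What has
to be arranged is that $\h X\cap\RR_c=\h\Delta$.

\emph{Attracting or parabolic cycle.} Let $k$ be the period of the Fatou component of
$0$, and join $0$ to $f^k(0)$ by a path $\gamma$ in it. Put
$\alpha_i=\lim_n f^{np+i}(0)$. Let $X_i$ be obtained from the continuum
$\{\alpha_i\}\cup\bigcup_{n\ge0}f^{np+i}(\gamma)$ by filling in its bounded
complementary components. By the maximum principle, $f(X_i)\subset X_{i+1}$ and
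$f^{np}\to\alpha_i$ uniformly on $X_i$. So the $X_i$ are disjoint, and $\h X$ is the
lift of the cycle, which is irregular.

\emph{Irrationally neutral cycle, $p=1$.} Take the Mother Hedgehog. The components of
its interior are Fatou components. Every bounded Fatou component is eventually mapped
onto $\Delta$, and $f$ is injective on $X\supset\Delta$. So $\inter X=\Delta$, and
Proposition~\ref{irregular} applies. In particular, $X$ contains no repelling cycle.

\emph{Irrationally neutral cycle, $p>1$.} The iterate $f^p$ has a quadratic-like
restriction around $0$ that is hybrid equivalent to a quadratic polynomial with an
irrationally neutral fixed point \cite{DH,Mloc}. Let $X_0$ correspond to the Mother
Hedgehog of that polynomial, and put $X_i=f^i(X_0)$. Each $X_i$ is homeomorphic to
$X_0$, so it is full. Distinct small Julia sets can meet only at a repelling periodic
point \cite[Theorem 7.3]{McM}, so the $X_i$ are disjoint. A regular point of $\h X$ over
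$X_0$ gives a regular backward orbit of the straightened map in its Mother Hedgehog. By
the previous case it lies in $\h\Delta$.
\end{proof}

Note that $\UU_c$ is open in $\RR_c$ and is a union of leaves. If $c$ is
superattracting, we take $X$ to be the critical cycle.

\section{Isotopies}

\subsection{Pulling back}

Let $f=f_c$ and $X$ be as in Proposition~\ref{trap}. Call $x_i=f^i(0)\in X_i$, for
$0\le i<p$, the \emph{marked points}. A \emph{disk system} is a union $D$ of disjoint
closed Jordan disks $D_0,\dots,D_{p-1}$ with $X_i\subset\inter D_i$. The disk systems
form a basis of neighborhoods of $X$.

Let $\phi$ be a homeomorphism of $\C$, supported in $\inter D_0$, with
$\phi(f^p(0))=0$. We call $F=\phi\circ f$ a \emph{closing} of $f$ in $D$. The marked
points form the critical cycle of $F$. A superattracting polynomial is a closing of
itself.

\begin{proposition}\label{pullback}
Let $f=f_c$ and $g=f_{c'}$ have non-repelling cycles and Thurston equivalent closings.
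Then there is an orientation preserving homeomorphism $h:\UU_c\to\UU_{c'}$. If both
cycles are Siegel cycles, $h$ can be chosen to extend to an orientation preserving
homeomorphism $\RR_c\to\RR_{c'}$.
\end{proposition}

\begin{proof}
Let $F_0$ and $G_0$ be the closings, in disk systems $D^0$ and $E^0$. Let $\CC$ be the
isotopy class given by the equivalence. Its elements send each $x_i$ to $y_i=g^i(0)$.

\emph{Choices.} In the Siegel case, fix Riemann maps from $\D$ to the disks $\Delta_i$
of $f$ and $\Delta'_i$ of $g$ that send $0$ to the periodic points. Let $\Delta(r)$ and
$\Delta'(r)$ be the unions of the images of $\{|z|<r\}$; these sets are invariant. Let
$\chi:\Delta\to\Delta'$ be the conformal map given by the Riemann maps, and put
\[
\chi_n=(g|_{\Delta'})^{-n}\circ\chi\circ f^n .
\]
Then $g\circ\chi_{n+1}=\chi_n\circ f$ and $\chi_n(\Delta(r))=\Delta'(r)$. Put
$B^n=-\overline{\Del ta(1-2^{-n})}$. It is disjoint from $X$, because $f$ is injective on
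$X$ and $0\notin\Delta$. In the other cases put $B^n=\emptyset$.

Choose disk systems $D^n$, $n\ge1$, for $f$ such that:
\begin{itemize}
\item[(i)] $D^n\subset\inter\big(D^{n-1}\cap f^{-1}(D^{n-1})\big)$;
\item[(ii)] $f^k(D^n)$ lies within distance $1/n$ of $X$ for $0\le k\le n$;
\item[(iii)] $D^n\cap B^n=\emptyset$.
\end{itemize}
Choose $E^n$ for $g$ in the same way. Let $F_n$ and $G_n$ be closings in $D^n$ and
$E^n$. Then $F_n=\sigma\circ F_0$, where $\sigma$ is supported in $D^0_0$ and fixes $0$.
By Alexander's trick, $\sigma$ is isotopic to the identity relative to the marked
points. The same holds for $G_n$. Hence for each $n$ and each $\psi\in\CC$, there is
$\tilde\psi\in\CC$ with $G_n\circ\tilde\psi=\psi\circ F_n$.

\emph{Induction.} We construct $\psi_n\in\CC$ with $\psi_n(D^n)=E^n$ and
\begin{align}
g\circ\psi_{n+1}&=\psi_n\circ f &&\text{outside } f^{-1}(D^n),\label{lift}\\
\psi_{n+1}(z)&=-\chi_{n+1}(-z) &&\text{for } z\in B^{n+1}.\label{siegel}
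\end{align}
The map $\psi_0$ exists, because any two systems of disjoint disks, each with one marked
point inside, are isotopic relative to the marked points.

Given $\psi_n$, take $\tilde\psi\in\CC$ with $G_n\circ\tilde\psi=\psi_n\circ F_n$. It
maps $F_n^{-1}(D^n)=f^{-1}(D^n)$ onto $g^{-1}(E^n)$, and satisfies \eqref{lift}. Being a
lift, it commutes with $z\mapsto-z$.

Let $\tilde D_i$ be the component of $f^{-1}(D^n)$ containing $X_i$, and define
$\tilde E_i$ likewise. The components of $f^{-1}(D^n)$ are the Jordan disks
$\pm\tilde D_i$, where $\tilde D_0=-\tilde D_0$. Each contains at most one marked point,
and $\tilde\psi(\pm\tilde D_i)=\pm\tilde E_i$. The disk $D_i^{n+1}$ lies inside
$\tilde D_i$. The $i$th disk of $B^{n+1}$ lies inside $-\tilde D_i$ and is disjoint from
$D^{n+1}$. The same is true for $g$.

By the Schoenflies theorem, we can change $\tilde\psi$ in the interior of these
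components so that it maps $(D_i^{n+1},x_i)$ to $(E_i^{n+1},y_i)$ and satisfies
\eqref{siegel}. By Alexander's trick, the resulting map $\psi_{n+1}$ is still in $\CC$.

\emph{The homeomorphism.} By (i), the open sets $\pi_n^{-1}(\C\setminus D^n)$ increase.
By (ii), their union is $\UU_c$. If $z_{-n}\in\C\setminus D^n$, define $h(\h z)=\h w$ by
\[
w_{-m}=\psi_m(z_{-m})\qquad\text{for } m\ge n .
\]
By \eqref{lift} this determines a backward orbit of $g$, which does not depend on $n$.
The maps $\psi_m^{-1}$ give the inverse. So $h:\UU_c\to\UU_{c'}$ is a homeomorphism, and
it preserves orientation because the $\psi_m$ do.

\emph{The Siegel leaves.} On $\h\Delta$, define $h$ by $w_{-m}=\chi_m(z_{-m})$. This is
a conformal bijection onto $\h\Delta'$. It remains to check continuity at points of
$\h\Delta$; the argument for $h^{-1}$ is the same.

Fix $r<1$, and take any $N$ with $1-2^{-N}>r$. We claim that
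\begin{equation}\label{near}
\pi_N\circ h=\chi_N\circ\pi_N\quad\text{on the open set }\pi_N^{-1}(\Delta(r)).
\end{equation}
This is clear on $\h\Delta$. For any other point $\h z$ of this set, let $m>N$ be least
with $z_{-m}\notin\Delta$. Then $z_{-m}\in-\Delta(r)\subset B^m$. By (iii) and
\eqref{siegel}, $w_{-m}=-\chi_m(-z_{-m})$. Since $f$ and $g$ are even,
$w_{-m+1}=\chi_{m-1}(z_{-m+1})$, and \eqref{near} follows by iteration. Each point of
$\h\Delta$ lies in $\pi_N^{-1}(\Delta(r))$ for some $r$ and all $N$. So $h$ is
continuous there.
\end{proof}

\begin{proposition}\label{center}
Let $f_c$ have a non-repelling cycle, and let $s$ be the center of $H(c)$. Then every
closing of $f_c$ is Thurston equivalent to $f_s$, and $\WW^*(c)=\WW(s)$.
\end{proposition}

\begin{proof}
Let $p$ be the period of the cycle. By Theorem~\ref{levy}, the closing is equivalent to
$f_{s'}$, where $s'$ is the center of some hyperbolic component $H'$ of period $p$.
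Proposition~\ref{pullback} gives an orientation preserving homeomorphism from
$\RR_{s'}$ onto $\UU_c$. By Theorem~\ref{invariance}, $\Lambda_c=\Lambda_{s'}$. Hence
$\WW^*(c)=\WW^*(s')=\WW(s')$.

We claim that $c\in\overline{H'}$. If $\WW^*(c)=\WW(c)$, this is
Proposition~\ref{wakes}(2). Otherwise, by \eqref{wstar}, $c$ is the root of a component
$H_1$, with center $s_1$, and
\[
\WW(s')=\WW(c)\cup\{H_1\}=\WW(s_1).
\]
Proposition~\ref{wakes}(2) gives $s_1\in\overline{H'}$. So $H_1=H'$, and the claim
follows again. Since $H'$ has period $p$, it is $H(c)$.
\end{proof}

For an irrationally neutral cycle, the equality $\WW^*(c)=\WW(s)$ also follows at once
from \eqref{wstar}, since $c$ lies on the boundary of no wake. For this reason part 1 of
the Main Theorem does not depend on Theorem~\ref{DL}.

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of part 1]
Let $h:\RR_c\to\RR_{c'}$ be a homeomorphism. If neither parameter lies in $M$, we are
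in case (a). Otherwise Theorem~\ref{invariance}, applied to $h$ or $h^{-1}$, shows that
both do. It also gives $\Lambda_c=\Lambda_{c'}$, after possibly replacing $c$ by
$\bar c$; no replacement is needed if $h$ preserves orientation. Hence
$\WW^*(c)=\WW^*(c')$.

If all cycles of both maps are repelling, then $\WW(c)=\WW(c')$ by \eqref{wstar}, and we
are in case (d).

Suppose now that $f_c$, say, has a non-repelling cycle, and let $s$ be the center of
$H(c)$. By Proposition~\ref{center}, $\WW^*(c')=\WW(s)$. If all cycles of $f_{c'}$ were
repelling, we would have $\WW(c')=\WW(s)$. Proposition~\ref{wakes}(2) would then give
$c'\in\overline{H(c)}$, which is impossible.

So $f_{c'}$ has a non-repelling cycle too, and the center $s'$ of $H(c')$ satisfies
$\WW(s')=\WW(s)$. By Proposition~\ref{wakes}(2), $H(c')=H(c)$. By
Lemma~\ref{closedleaf}, either both cycles are Siegel cycles or neither is. We are in
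case (c) or case (b).
\end{proof}

\begin{proof}[Proof of part 2]
In case (a) the maps are topologically conjugate, and the conjugacy lifts to the regular
leaf spaces. In case (d) we have $c=c'$ by Proposition~\ref{wakes}(3).

In cases (b) and (c), Proposition~\ref{center} shows that the closings of $f_c$ and
$f_{c'}$ are Thurston equivalent to the same polynomial, and hence to each other. Now
apply Proposition~\ref{pullback}. In case (b) it gives the result because
$\UU_c=\RR_c$ and $\UU_{c'}=\RR_{c'}$, and in case (c) by its second statement.
\end{proof}

On the real line the classification has no exceptional case. In particular, it covers
the real convex cocompact parameters left open in \cite{Cab}.

\begin{corollary}\label{real}
Let $c\ne c'$ be real. Then $\RR_c$ and $\RR_{c'}$ are homeomorphic if and only if
either both parameters lie outside $[-2,1/4]$, or both maps have a non-repelling cycle
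and $H(c)=H(c')$.
\end{corollary}

\begin{proof}
Real quadratic polynomials have no Siegel cycles, and $\bar c=c$. So it is enough to
exclude case (d). Suppose that $c<c'$ lie in $[-2,1/4]$ and have only repelling cycles.
Hyperbolic parameters are dense in the real line \cite{GS,Lyu}, so some real hyperbolic
component lies between $c$ and $c'$. Its wake contains $c$ but not $c'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFH} B.~Bielefeld, Y.~Fisher and J.~Hubbard, \emph{The classification of
critically preperiodic polynomials as dynamical systems}, J. Amer. Math. Soc. 5 (1992),
721--762.

\bibitem{BH} B.~Branner and J.~Hubbard, \emph{The iteration of cubic polynomials.
Part I}, Acta Math. 160 (1988), 143--206.

\bibitem{Cab} C.~Cabrera, \emph{On the classification of laminations associated to
quadratic polynomials}, arXiv:math/0703159.

\bibitem{CK1} C.~Cabrera and T.~Kawahira, \emph{Topology of the regular part for
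infinitely renormalizable quadratic polynomials}, arXiv:0706.4225.

\bibitem{CK2} C.~Cabrera and T.~Kawahira, \emph{On the natural extension of a map with a
Siegel or Cremer point}, arXiv:1103.2905.

\bibitem{DH} A.~Douady and J.~Hubbard, \emph{On the dynamics of polynomial-like
mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.

\bibitem{DLL} D.~Dudko, W.~R.~Lim and M.~Lyubich, \emph{Rigidity of the attractor of
neutral renormalization}, arXiv:2609.37383.

\bibitem{DL} D.~Dudko and M.~Lyubich, \emph{Uniform a priori bounds for neutral
renormalization}, arXiv:2210.09280.

\bibitem{GS} J.~Graczyk and G.~\'Swi\c atek, \emph{Generic hyperbolicity in the logistic
family}, Ann. of Math. 146 (1997), 1--52.

\bibitem{Hub} J.~Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci:
three theorems of J.-C.~Yoccoz}, in: Topological Methods in Modern Mathematics, Publish
or Perish, 1993, 467--511.

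\bibitem{Kaw} T.~Kawahira, \emph{Tessellation and Lyubich--Minsky laminations associated
with quadratic maps II: Topological structures of 3-laminations}, arXiv:math/0609836.

\bibitem{Kwap} J.~Kwapisz, \emph{Homotopy and dynamics for homeomorphisms of solenoids
and Knaster continua}, Fund. Math. 168 (2001), 251--278.

\bibitem{Lim} W.~R.~Lim, \emph{Lebesgue measure of the postcritical set of neutral
quadratic polynomials}, arXiv:2609.35563.

\bibitem{Lyu} M.~Lyubich, \emph{Dynamics of quadratic polynomials, I--II}, Acta Math.
178 (1997), 185--297.

\bibitem{LM} M.~Lyubich and Y.~Minsky, \emph{Laminations in holomorphic dynamics},
J. Differential Geom. 47 (1997), 17--94.

\bibitem{McM} C.~McMullen, \emph{Complex Dynamics and Renormalization}, Ann. of Math.
Studies 135, Princeton University Press, 1994.

\bibitem{Mdyn} J.~Milnor, \emph{Dynamics in One Complex Variable}, third edition,
Princeton University Press, 2006.

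\bibitem{Mloc} J.~Milnor, \emph{Local connectivity of Julia sets: expository lectures},
in: The Mandelbrot Set, Theme and Variations, Cambridge University Press, 2000,
67--116.

\bibitem{Mext} J.~Milnor, \emph{Periodic orbits, external rays and the Mandelbrot set:
an expository account}, Ast\'erisque 261 (2000), 277--333.

\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer,
1992.

\bibitem{Scheffer} W.~Scheffer, \emph{Maps between topological groups that are homotopic
to homomorphisms}, Proc. Amer. Math. Soc. 33 (1972), 562--567.

\bibitem{Sch} D.~Schleicher, \emph{On fibers and local connectivity of Mandelbrot and
Multibrot sets}, in: Fractal Geometry and Applications, Proc. Sympos. Pure Math. 72,
Part 1, 2004, 477--517.

\end{thebibliography}

\end{document}
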